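\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newcounter{parag}
\newcommand{\sect}[1]{\refstepcounter{parag}
\begin{center}{\bf\theparag. #1}\end{center}}
\newtheorem{lemma}{Lemma}[parag]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Mc}{\mathfrak M_c}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}
\noindent UDC 512.542, 512.546

\begin{center}
\textbf{Compact and locally compact groups\\
with the minimal condition on centralizers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

{\small We prove, without the classification of finite simple groups, that a
profinite group with the minimal condition on centralizers is virtually
pronilpotent. Consequently, every locally compact group with this condition is
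built, near the identity, from a Lie group, an abelian group and finitely many
pro-$p$ groups. For profinite groups of finite $c$-dimension we obtain bounds of
Borovik--Khukhro type. As applications, compact groups with stable theory are
virtually nilpotent, and the Cherlin--Zilber conjecture holds for groups carrying
a nondiscrete $\sigma$-compact locally compact group topology.}

\begin{center}\textbf{Introduction}\end{center}

A group $G$ is an $\Mc$-group if it has no infinite strictly descending chain of
centralizers of subsets. Its $c$-dimension $\cdim(G)$ is the supremum of the
numbers of strict inclusions in chains of centralizers \cite{MS}. Linear groups
and groups with stable first-order theory have finite $c$-dimension. The general
problem of the subject is to find how much of the structure of linear groups is
forced by these chain conditions alone.

For locally finite groups much is known. Periodic locally nilpotent $\Mc$-groups
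are virtually nilpotent \cite{Bryant}, and periodic locally soluble ones are
virtually nilpotent-by-abelian \cite{BH}. Khukhro \cite{Khukhro} bounded the
derived length of the latter in terms of the $c$-dimension and recorded what is
now called the Borovik--Khukhro conjecture. Its first part, that a locally finite
group of $c$-dimension $k$ has a $k$-bounded number of nonabelian composition
factors, was proved in \cite{BV}. Its second part was refuted in \cite{BRV}.
Buturlakin \cite{But} then described the quotient $\overline G$ of such a group by
its locally soluble radical: $\overline G$ has $k$-bounded $c$-dimension, its socle
$H$ is a product of boundedly many linear simple groups of bounded rank, and
$\overline G/H$ has an abelian subgroup of bounded index. A similar description
is due to Borovik and Karhum\"aki \cite{BK}. Pseudofinite groups are treated in
\cite{Kar,HK}.

These results rest on the fact that the $c$-dimension is inherited by the finite
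groups which approximate the given one. For inverse limits this fails: a
nonabelian free pro-$p$ group has $c$-dimension $2$, no nontrivial finite
subgroups, and finite quotients of arbitrarily large $c$-dimension. The closest
result on profinite groups that we know is a theorem of Shumyatsky, Zalesskii and
Zapata \cite{SZZ}: if all nontrivial elements have abelian centralizers, then the
group is virtually abelian or virtually pro-$p$. Such groups have $c$-dimension at
most $2$. Shumyatsky \cite{Shum} proved virtual pronilpotency when these
centralizers are pronilpotent.

We treat all profinite $\Mc$-groups, with no bound on the lengths of chains. Let
$F(G)$ denote the largest normal pronilpotent subgroup of a profinite group $G$.

\begin{theorem}\label{t:main}
Let $G$ be a profinite $\Mc$-group. Then $F(G)$ is open in $G$, and
$$F(G)=A\times P_1\times\dots\times P_n,$$
where $A$ is abelian and the $P_i$ are pro-$p_i$ groups for distinct primes $p_i$.
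\end{theorem}

Finite direct products and finite extensions of $\Mc$-groups are $\Mc$-groups
(see \cite{But}), so this is a complete reduction to pro-$p$ groups. The $P_i$
need not be soluble, as free pro-$p$ groups show. The theorem of \cite{SZZ} quoted
above is an immediate consequence. Theorem~\ref{t:main} also gives the local
structure of all locally compact $\Mc$-groups. In particular, the nondiscrete
simple ones have a ``characteristic''.

\begin{theorem}\label{t:lc}
Let $G$ be a locally compact $\Mc$-group.

$(1)$ Some open subgroup of $G$ is a product of pairwise commuting subgroups
$L,A,P_1,\dots,P_n$, where $L$ is a continuous homomorphic image of a connected
Lie group, $A$ is compact abelian, and $P_i$ is a pro-$p_i$ group. If $G$ is
compact, then $L$ can be taken to be a compact connected semisimple Lie group.

$(2)$ If $G$ is nondiscrete and topologically simple, then $G$ is a connected Lie
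group or has an open pro-$p$ subgroup for some prime $p$.
\end{theorem}

When the $c$-dimension is finite, the finite group $G/F(G)$ obeys the restrictions
known in the locally finite case. Its order cannot be bounded, since
$\cdim(PSL_2(2^m))=2$ for all $m$. The invariant $\lambda$ from \cite{But}, which
is essentially the sum of the Lie ranks of the simple factors, is recalled in
Section~\ref{s:bounds}.

\begin{theorem}\label{t:bounds}
Let $G$ be a profinite group of $c$-dimension $k$, let $R$ be its prosoluble
radical, and let $H$ be the socle of the finite group $\overline G=G/R$. Then

$(1)$ $F(G)$ has at most $k/2$ nonabelian Sylow subgroups;

$(2)$ $R/F(G)$ has $k$-bounded rank and derived length;

$(3)$ $\lambda(H)\leqslant 8k$, and the $c$-dimension of $\overline G$ is
$k$-bounded.
\end{theorem}

Applying \cite{BV} and \cite[Theorem 1]{But} to $\overline G$, we see that $G$ has
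a $k$-bounded number of nonabelian composition factors, and that $\overline G/H$
has an abelian subgroup of $k$-bounded index.

Much of the interest in chains of centralizers comes from model theory, and the
last section contains two applications to it. The first is a compact counterpart
of the theorem of Macpherson and Tent \cite{MT} that stable pseudofinite groups
are virtually soluble.

\begin{theorem}\label{t:stable}
Let $G$ be a compact group whose theory in the language of groups is stable. Then
$G$ has an open nilpotent subgroup $N$ such that $N/Z(N)$ has finite exponent. If
$G$ is topologically finitely generated, then it is virtually abelian.
\end{theorem}

The Cherlin--Zilber conjecture asserts that an infinite simple group of finite
Morley rank is an algebraic group over an algebraically closed field (see
\cite{BN}). We prove the following case of it. No connection between the topology
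and the definable sets is assumed.

\begin{theorem}\label{t:CZ}
Let $G$ be a simple group of finite Morley rank which admits a nondiscrete
$\sigma$-compact locally compact group topology. Then $G$ is isomorphic to a
simple algebraic group over $\mathbb C$.
\end{theorem}

The classification of finite simple groups is used only in
Theorem~\ref{t:bounds}(3). The main observation behind Theorem~\ref{t:main} is
that the centralizer of a sufficiently small open subgroup of a Sylow subgroup is
normal in the whole group. It combines quasi-centralizers, as used in \cite{CRW},
with the Frattini argument that underlies Reid's local Sylow theory \cite{Reid}.
Our treatment of infinitely many primes is in the spirit of Herfort's work
\cite{Herfort}. Section~\ref{s:bounds} adapts arguments from
\cite{Khukhro,BV,BRV,But}.

\sect{Preliminary results}

Topological groups are Hausdorff, so centralizers in them are closed. Subgroups of
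profinite groups are closed unless they are called abstract. We use the profinite
versions of the Sylow theorems, the Frattini argument and the Schur--Zassenhaus
theorem \cite[Section 2.3]{RZ}. ``Almost all'' means ``all but finitely many''.
For an abelian group $A$ we put $A^{[n]}=\{a^n: a\in A\}$.

The class $\Mc$ is closed under taking abstract subgroups. The map
$C\mapsto C_G(C)$ is an inclusion-reversing bijection on the set of centralizers,
so an $\Mc$-group also satisfies the maximal condition on centralizers.

Let $X$ be a profinite subgroup of a topological $\Mc$-group $G$. The subgroups
$C_G(U)$, with $U$ open in $X$, form an upward directed family. This family
therefore has a largest member, the \emph{quasi-centralizer} $C_G^*(X)$. Thus
$C_G^*(X)=C_G(U)$ for every sufficiently small open subgroup $U$ of $X$.

\begin{lemma}\label{l:commuting}
In a family of pairwise commuting subgroups of an $\Mc$-group $G$, almost all
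members are abelian.
\end{lemma}

\begin{proof}
Let $X_1,X_2,\dots$ be distinct members, and put
$C_n=C_G(\bigcup_{i\geqslant n}X_i)$. This chain ascends. So for large $n$ we have
$X_n\leqslant C_{n+1}=C_n$, and $X_n$ is abelian.
\end{proof}

The next lemma is standard for finite groups \cite[Chapter 8]{KS} and passes to
inverse limits.

\begin{lemma}\label{l:coprime}
Let a profinite group $Q$ act continuously on a prosoluble group $P$ of coprime
order.

$(1)$ If $N$ is a $Q$-invariant normal subgroup of $P$, then
$C_{P/N}(Q)=C_P(Q)N/N$.

$(2)$ If $Q$ is elementary abelian of order $q^2$, then the subgroups $C_P(x)$,
$1\ne x\in Q$, generate $P$ topologically.
\end{lemma}

\begin{lemma}\label{l:finite}
Let $P$ and $Q$ be subgroups of a profinite $\Mc$-group $G$. Suppose that $P$ is
prosoluble, $Q$ normalizes $P$, and the orders of $P$ and $Q/C_Q(P)$ are coprime.
Then $Q/C_Q(P)$ is finite.
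\end{lemma}

\begin{proof}
Choose $U$ open in $Q$ with $C_G(U)=C_G^*(Q)$. If $N$ is an open normal subgroup
of $G$, then $U\cap N$ acts trivially on $P/(P\cap N)$. By
Lemma~\ref{l:coprime}(1),
$$P=C_P(U\cap N)(P\cap N)=C_P(U)(P\cap N).$$
Since $N$ is arbitrary, $P=C_P(U)$.
\end{proof}

\begin{lemma}\label{l:elementary}
An infinite $q$-group $X$ which is locally finite and residually finite contains
an infinite elementary abelian subgroup.
\end{lemma}

\begin{proof}
It suffices to enlarge a given finite elementary abelian subgroup $E$. Take a
normal subgroup $N$ of finite index with $N\cap E=1$, and $1\ne x\in N$. The finite
$q$-group $\langle E,x\rangle$ has a central element $z$ of order $q$ lying in
$N$. Then $E\times\langle z\rangle$ is elementary abelian.
\end{proof}

\begin{lemma}\label{l:Bryant}
Let $L$ be an abstract $\Mc$-group with $L/Z(L)$ locally finite. If $L/Z(L)$ is
locally soluble, then $L$ is soluble. If $L/Z(L)$ is locally nilpotent, then $L$
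is virtually nilpotent.
\end{lemma}

\begin{proof}
For periodic $L$ this follows from the theorems of \cite{BH} and \cite{Bryant}
quoted in the Introduction. In general, embed $Z(L)$ in a divisible abelian group
$Z$ and form the central product $M=LZ$. Its centralizers are the subgroups
$C_L(X)Z$ with $X\subseteq L$, so $M$ is an $\Mc$-group. By Schur's theorem $M'$ is
locally finite, and hence the elements of finite order form a subgroup $T$ of $M$.
For $x\in M$ there are $n\geqslant1$ and $z\in Z$ with $x^n=z^n$, and then
$xz^{-1}\in T$. Thus $M=TZ$, and the periodic case applies to $T$.
\end{proof}

\begin{lemma}\label{l:Khukhro}{\rm\cite[Lemma 3]{Khukhro}}
Let $E$ be an elementary abelian group of order $q^n$ acting faithfully on a
finite nilpotent $q'$-group $W$. Then $C_W(E_0)<\dots<C_W(E_n)$ for some subgroups
$E_0>\dots>E_n$ of $E$.
\end{lemma}

\begin{lemma}\label{l:Zelmanov}{\rm\cite{Zel}}
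A periodic pro-$p$ group is locally finite.
\end{lemma}

\sect{Proof of Theorem \ref{t:main}}

We first consider one prime at a time.

\begin{prop}\label{p:one}
Let $P$ be a Sylow $p$-subgroup of a profinite $\Mc$-group $G$, and let
$C=C_G^*(P)$. Then $C$ is normal in $G$, and the Sylow $q$-subgroups of $G/C$ are
finite for every prime $q\ne p$.
\end{prop}

\begin{proof}
For every sufficiently small open normal subgroup $N$ of $G$ we have
$C=C_G(P\cap N)$, so $N_G(P\cap N)$ normalizes $C$. The Frattini argument gives
$G=N_G(P\cap N)N$. Thus the closed subgroup $N_G(C)$ is dense, and $C$ is normal.

Suppose that $G/C$ has an infinite Sylow $q$-subgroup, where $q\ne p$. Choose open
normal subgroups $N_1\geqslant N_2\geqslant\cdots$ such that the $q$-part of
$|G:N_iC|$ tends to infinity and the subgroups $P_i=P\cap N_i$ satisfy
$C_G(P_i)=C$. Since $P_{i+1}=P_i\cap N_{i+1}$, the normalizers $N_G(P_i)$ ascend,
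and we can choose Sylow $q$-subgroups $Q_1\leqslant Q_2\leqslant\cdots$ in them.
The groups $Q_iC/C$ are finite by Lemma~\ref{l:finite}. Their orders tend to
infinity, because $G=N_G(P_i)N_i$. Their union is residually finite, since it lies
in $G/C$. By Lemma~\ref{l:elementary} it contains an infinite abstract elementary
abelian subgroup $E$.

Every finite subgroup $X$ of $E$ acts faithfully on $P_i$ for all large $i$. Let
$E(X)$ be the subgroup of those elements of $E$ which centralize $C_{P_i}(X)$ for
all large $i$. Then $E(1)=1$.

Assume that $E(X)$ has infinite index in $E$. Choose $B\leqslant E$ of order $q^2$
with $B\cap E(X)=1$. For large $i$ the group $B$ acts on $C_{P_i}(X)$, so
Lemma~\ref{l:coprime}(2) gives
$$\bigcap_{1\ne b\in B}E(\langle X,b\rangle)\leqslant E(X).$$
Hence there is $1\ne b\in B$ such that, for $Y=\langle X,b\rangle$, the subgroup
$E(Y)$ again has infinite index. As $b\notin E(X)$, we have
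$C_{P_i}(Y)<C_{P_i}(X)$ for infinitely many $i$. Since $C$ centralizes $P_i$, the
full preimages $\widetilde X$ and $\widetilde Y$ in $G$ satisfy
$C_G(\widetilde Y)<C_G(\widetilde X)$. Starting from $X=1$ and repeating this step,
we obtain an infinite descending chain of centralizers, a contradiction.
\end{proof}

It remains to show that only finitely many primes matter. Call a profinite
$\Mc$-group $G$ \emph{reduced} if $C_G(U)=Z(G)$ for every open subgroup $U$. Every
profinite $\Mc$-group has a reduced open subgroup, namely any open $U$ with
$C_G(U)=C_G^*(G)$.

\begin{lemma}\label{l:abelian}
Let $A$ be an abelian normal subgroup of a reduced group $G$. Then almost all
Sylow subgroups of $A$ are central in $G$.
\end{lemma}

\begin{proof}
Let $A_q$ be the Sylow $q$-subgroup of $A$, and put
$A(m)=\prod_{q\geqslant m}A_q$. By the maximal condition there is $m_0$ such that
the normal subgroup $K=C_G(A(m))$ is the same for all $m\geqslant m_0$. We have
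$K=\bigcap_{q\geqslant m_0}C_G(A_q)$. By the minimal condition, $K=C_G(B)$ for
$B=\prod_{q\in\pi}A_q$ with some finite set of primes $\pi$.

A Sylow $p$-subgroup of $G$ acts coprimely on $A(m)$ when $m>p$. So by
Lemma~\ref{l:finite} all Sylow subgroups of $G/K$ are finite, and $G/K$ has an open
$\pi'$-subgroup $U/K$. Lemma~\ref{l:finite}, applied to $B$ and $U$, shows that
$U/K$ is finite. Thus $K$ is open, and $A(m_0)\leqslant C_G(K)=Z(G)$.
\end{proof}

\begin{prop}\label{p:primes}
If $G$ is reduced, then its Sylow $q$-subgroups are central for almost all primes
$q$.
\end{prop}

\begin{proof}
Suppose not. Let $N(m)$ be the normal subgroup generated by all Sylow
$q$-subgroups with $q\geqslant m$. Every open normal subgroup contains $N(m)$ for
large $m$, so $\bigcap_mN(m)=1$. Hence we can successively choose primes
$q_1<q_2<\cdots$ such that, with $N_j=N(q_j)$, the Sylow $q_j$-subgroups of
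$G/N_{j+1}$ are not central.

We claim that there are subgroups $G_j$ and $Q_j$, $j\geqslant 1$, such that
\begin{equation}\label{e:tower}
G_j\leqslant G_{j+1},\qquad G_jN_j=G,\qquad
Q_j\in\operatorname{Syl}_{q_j}(G_{j+1}),\qquad Q_j\trianglelefteq G_j.
\end{equation}
Consider these conditions first in a finite continuous quotient of $G$, keeping
the same notation. For large $j$ we have $N_j=1$, and the only possible choice is
$G_j=G$, $Q_j=1$. Proceed downwards: given $G_{j+1}$, choose a Sylow
$q_j$-subgroup $Q_j$ in it and put $G_j=N_{G_{j+1}}(Q_j)$. Since
$Q_j\leqslant G_{j+1}\cap N_j$, the Frattini argument gives $G_jN_j=G_{j+1}N_j=G$.
Thus in each finite quotient the set of solutions of \eqref{e:tower} is finite and
nonempty. The natural maps between quotients send solutions to solutions. The
inverse limit of these sets is nonempty, and its elements give solutions in $G$.
This proves the claim.

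The group $Q_j$ maps onto a Sylow subgroup of $G/N_{j+1}$, so it is not central in
$G$. If $i\leqslant j$, then $G_i$, and in particular $Q_i$, normalizes $Q_j$. Let
$T_n$ be the closure of the abstract subgroup
$$L_n=\bigcup_{m\geqslant n}Q_nQ_{n+1}\cdots Q_m.$$
Then $T_n$ is prosoluble, its order involves only the primes $q_j$ with
$j\geqslant n$, and it is normalized by $G_n$.

The subgroups $T_n$ descend, so there is $s$ with $C_G(T_n)=C_G(T_s)$ for all
$n\geqslant s$. Let $j\geqslant s$. By Lemma~\ref{l:finite}, an open subgroup of
$Q_j$ centralizes $T_{j+1}$, and hence centralizes $T_s$. So the image of $Q_j$ in
$L_s/Z(L_s)$ is a finite $q_j$-group, and $L_s/Z(L_s)$ is an ascending union of
finite soluble groups. By Lemma~\ref{l:Bryant}, $L_s$ is soluble, and therefore so
is $T_s$.

Let $d$ be the least integer such that the $d$th closed derived subgroup
$T_n^{(d)}$ lies in $Z(G)$ for some $n$, and hence for all large $n$. Since $Q_n$
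is not central, $d\geqslant1$. The subgroups $B_n=T_n^{(d-1)}$ descend and are
nilpotent for large $n$. Each prime divides the order of only finitely many of
them. Applying Lemma~\ref{l:commuting} to the Sylow subgroups of one nilpotent
$B_n$, we see that $B_n$ is abelian for all large $n$.

For large $n$ the centralizer $C=C_G(B_n)$ does not depend on $n$. It is
normalized by every $G_n$, and $\bigcup_nG_n$ is dense by \eqref{e:tower}. So $C$
is normal in $G$. For large $n$ the group $B_n$ lies in the abelian normal subgroup
$Z(C)$, and its order involves only primes $q\geqslant q_n$. Lemma~\ref{l:abelian}
now gives $B_n\leqslant Z(G)$ for large $n$, contrary to the choice of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It suffices to find an open pronilpotent subgroup. Its core then lies in $F(G)$,
and the decomposition of $F(G)$ follows from Lemma~\ref{l:commuting}. So we may
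assume that $G$ is reduced.

By Proposition~\ref{p:primes}, the set $\pi$ of primes with noncentral Sylow
subgroups is finite. For $p\in\pi$ choose a Sylow $p$-subgroup $S_p$ and put
$C_p=C_G^*(S_p)$. This subgroup contains $Z(G)$. By Proposition~\ref{p:one},
$G/C_p$ is a $\pi$-group whose Sylow $q$-subgroups are finite for $q\ne p$. Hence
it is virtually pro-$p$.

Choose an open normal subgroup $N$ such that, for all $p\in\pi$, the group
$NC_p/C_p$ is pro-$p$ and $C_G(S_p\cap N)=C_p$. For $q\ne p$, every Sylow
$q$-subgroup of $N$ lies in $C_p$ and so centralizes $S_p\cap N$. Therefore
$S_p\cap N$ is normal in $N$. The Sylow subgroups of $N$ for the primes outside
$\pi$ are central. Thus $N$ is pronilpotent.
\end{proof}

\sect{Proof of Theorem \ref{t:lc}}

We need three classical results.

(a) A compact connected group is the product of its center and its derived
subgroup. The latter is a quotient of a Cartesian product of compact connected
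simple Lie groups by a central subgroup \cite[Theorem 9.24]{HM}.

(b) A compact group is the product of its identity component and a profinite
subgroup (Lee's theorem, \cite[Theorem 9.41]{HM}).

(c) For a locally compact group $G$ there are a compact subgroup $K$, a connected
Lie group $\widetilde L$, and an open continuous homomorphism
$K\times\widetilde L\to G$ which is the identity on $K$ (Iwasawa's local splitting
theorem, see \cite{HM2}).

\begin{proof}[Proof of Theorem \ref{t:lc}]
(1) By (c) it suffices to treat compact $G$. Let $L$ be the derived subgroup of
the identity component. By (a) and Lemma~\ref{l:commuting}, $L$ is a compact
connected semisimple Lie group. Its group of continuous outer automorphisms is
finite, so $LC_G(L)$ is open. The identity component $Z$ of $C_G(L)$ is abelian by
(a), and $C_G(L)=ZD$ with $D$ profinite by (b).

We show that $C=Z\cap C_G^*(D)$ equals $Z$. The character group $\widehat Z$,
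written additively, is discrete and torsion-free, and $D$ acts on it with open
stabilizers. Let $\chi\in\widehat Z$ be trivial on $C$. Choose an open subgroup $U$
of $D$ which fixes $\chi$ and satisfies $C_Z(U)=C$. By duality,
$\chi\in\sum_{u\in U}(u-1)\widehat Z$. Averaging over $U$ is a linear operator on
$\widehat Z\otimes\mathbb Q$ which kills this sum and fixes $\chi$. So $\chi=0$,
and $C=Z$.

Thus an open subgroup of $D$ centralizes $Z$. By Theorem~\ref{t:main} it can be
chosen of the form $A_1\times P_1\times\dots\times P_n$ with $A_1$ abelian. It
remains to put $A=ZA_1$.

(2) The group $G$ is connected or totally disconnected. In the first case it is a
Lie group by the Gleason--Yamabe theorem. In the second case, van Dantzig's theorem
and Theorem~\ref{t:main} give an infinite open pronilpotent subgroup $U$. As $G$
has proper nontrivial closed subgroups, it is not abelian, so $Z(G)=1$.

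For a set of primes $\pi$, let $U_\pi$ be the Hall $\pi$-subgroup of $U$. If
$g\in G$, the Hall $\pi$-subgroup of $U\cap U^g$ is open in both $U_\pi$ and
$U_\pi^g$. Hence $C_G^*(U_\pi)$ is a closed normal subgroup of $G$, and it contains
$U_{\pi'}$. If $U_\pi$ is infinite, this subgroup is proper because $Z(G)=1$, and
so $U_{\pi'}=1$. Now take a prime $p$ with $U_p\ne1$. Then $U_{p'}$ is finite, so
$U_p$ is infinite, and so $U=U_p$.
\end{proof}

\sect{Proof of Theorem \ref{t:bounds}}\label{s:bounds}

In this section $G$ is a profinite group of $c$-dimension $k$. A \emph{finite
section} is a finite continuous image of a subgroup of $G$. Finite sections can
have large $c$-dimension, but chains arising from coprime actions lift to $G$.

\begin{lemma}\label{l:lift}
Let $W\rtimes X$ be a finite section, with $W$ nilpotent and $(|W|,|X|)=1$. If
$X\geqslant X_0\geqslant\dots\geqslant X_n$ and $C_W(X_0)<\dots<C_W(X_n)$, then
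$n\leqslant k$.
\end{lemma}

\begin{proof}
Restrict the given epimorphism to a subgroup $Y$ which is minimal subject to
mapping onto $WX$. Such a subgroup exists by compactness and Zorn's lemma. Let $K$
be the kernel and $M$ the preimage of $W$ in $Y$. If $P$ is a Sylow subgroup of
$M$, then $PK$ is normal in $Y$, so $Y=N_Y(P)K$, and $P$ is normal in $Y$ by
minimality. Hence $M$ is pronilpotent.

Let $\widetilde W$ be the Hall subgroup of $M$ for the primes dividing $|W|$. It is
a normal Hall subgroup of $Y$ and has a complement. After conjugation we may assume
that this complement maps onto $X$. Let $\widetilde X_i$ be the preimage of $X_i$
in it. By Lemma~\ref{l:coprime}(1), $C_{\widetilde W}(\widetilde X_i)$ maps onto
$C_W(X_i)$. So the subgroups $C_G(\widetilde X_i)$ strictly ascend.
\end{proof}

\begin{prop}\label{p:soluble}
If $X$ is a soluble finite section, then $Y=X/F(X)$ has $k$-bounded rank and
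derived length.
\end{prop}

\begin{proof}
By Gasch\"utz's theorem, $X/\Phi(X)\simeq V\rtimes Y$, where $V$ is a faithful
completely reducible $Y$-module, possibly of mixed characteristic. So $Q=O_q(Y)$
acts faithfully on the $q'$-part $W$ of $V$. Let $A$ be a maximal abelian normal
subgroup of $Q$, so that $C_Q(A)=A$. By Lemmas~\ref{l:Khukhro} and~\ref{l:lift},
$A$ has rank at most $k$. A $q$-group of automorphisms of a finite abelian
$q$-group of rank at most $k$ has $k$-bounded rank \cite{Ros}. Hence the rank of
$Q$ is at most some $r=r(k)$.

Let $\mathcal K$ be the set of kernels of $A$ on the irreducible $A$-submodules of
$W$. It is $Q$-invariant and has trivial intersection, and $A/K$ is cyclic for
$K\in\mathcal K$. Fix $K\in\mathcal K$ and $g\in Q$. Let $K_i$ be the intersection
of the conjugates of $K$ under $\langle g^{q^i}\rangle$, so that
$K_0\leqslant K_1\leqslant\dots\leqslant K$.

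We claim that $K_i=K_{i+1}$ implies $K_i=K$. Let $\chi$ be a linear character of
$A$ with kernel $K$. The annihilator of $K_i$ in the character group is
$M_i=\mathbb Z[g^{q^i}]\chi$. With $\tau=g^{q^i}-1$, we have
$M_i/qM_i\simeq\mathbb F_q[\tau]/(\tau^s)$ for some $s$, and the image of $M_{i+1}$
is spanned by $1,\tau^q,\tau^{2q},\dots$. So $M_i=M_{i+1}$ forces $s\leqslant1$.
Then $M_i=\langle\chi\rangle$, as claimed.

Each $K_i$ is an intersection of members of $\mathcal K$, so $K_i=C_A(C_W(K_i))$.
Lemma~\ref{l:lift} and the claim give $K_k=K$, that is, $g^{q^k}$ normalizes $K$.
Let $Q_0$ be the kernel of the action of $Q$ on $\mathcal K$. Then $Q_0'$
centralizes every $A/K$, so $Q_0'\leqslant C_Q(A)=A$. The group $Q/Q_0$ has rank at
most $r$ and exponent dividing $q^k$. Hence $\log_q|Q/Q_0|$ is bounded in terms of
$r$ and $k$ \cite[Corollary 2.8 and Theorem 2.13]{DDMS}.

Thus $F(Y)$ has rank at most $r$ and $k$-bounded derived length. The group $Y/F(Y)$
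embeds in a product of soluble linear groups of degree at most $r$, so its derived
length is $k$-bounded by the Zassenhaus theorem. Finally, the first paragraph,
applied to quotients of $X$, shows that each of the boundedly many factors of the
Fitting series of $Y$ has rank at most $r$.
\end{proof}

For a finite nonabelian simple group $S$, let $\lambda(S)$ be its least Lie rank
if $S$ is of Lie type, its degree if $S$ is any other alternating group, and $1$
otherwise. Extend $\lambda$ additively to direct products. Write $\Omega(n)$ for
the number of prime factors of $n$, counted with multiplicity.

\begin{prop}\label{p:field}
Let $X$ be a finite section with $S\leqslant X\leqslant\Aut(S)$, where $S$ is
nonabelian simple. Then $\Omega(|X:S|)$ is bounded in terms of $k$ and
$\lambda(S)$.
\end{prop}

\begin{proof}
We may discard finitely many groups $S$ and assume that $S$ is of Lie type, with
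field parameter $p^\alpha$ (for Suzuki and Ree groups, the order of the defining
field). We use the following facts \cite[Sections 2.4, 2.5]{GLS}. A Cartan subgroup
$T$ of $S$ is abelian, and every odd prime divisor of $p^\alpha-1$ divides $|T|$.
The group $\Aut(S)$ has a subgroup $SD\rtimes\langle\varphi\rangle$ of index at
most $6$. Here the group $D$ of diagonal automorphisms centralizes $T$, and
$|SD:S|$ is bounded in terms of $\lambda(S)$. The field automorphism $\varphi$ has
order $\alpha$, $2\alpha$ or $3\alpha$, and acts on $T$ by $t\mapsto t^p$.

Modulo $X\cap SD$, the group $X\cap SD\langle\varphi\rangle$ is generated by an
element $x\in D\varphi^c$ for some $c\geqslant1$. It suffices to bound $\Omega(e)$,
where $e=\alpha/(\alpha,c)$.

Let $w=r^j>2$ be a prime power dividing $e$, and let $c_r$ be the $r$-part of $c$.
Then $wc_r$ is a prime power dividing $\alpha$. By Zsigmondy's theorem there is a
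prime $s(w)$ modulo which $p$ has order $wc_r$. We have $s(w)>w$, and $T$ has a
subgroup $T_w$ of order $s(w)$, on which $x$ induces an automorphism of order $w$.

Let $w_1<\dots<w_n$ be such prime powers, chosen so that no $s(w_i)$ divides any
$w_j$. Put $W=T_{w_1}\times\dots\times T_{w_n}$. Since $C_W(x)=1$, the group
$W\rtimes\langle x\rangle/C_{\langle x\rangle}(W)$ is a finite section, and its two
factors have coprime orders. The element $x^{\operatorname{lcm}(w_1,\dots,w_i)}$
centralizes $T_{w_j}$ exactly when $j\leqslant i$. So $n\leqslant k$ by
Lemma~\ref{l:lift}.

Taking powers of one prime, we see that each prime occurs in $e$ at most $k+1$
times. On the set of odd prime divisors of $e$, join $r$ to $s(r)$ whenever $s(r)$
divides $e$. Each vertex has at most one larger neighbour, so this graph is a
forest. It therefore has an independent set containing at least half of the
vertices, and so it has at most $2k$ vertices. Thus
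$\Omega(e)\leqslant(2k+1)(k+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounds}]
(1) Let $P_1,\dots,P_n$ be the nonabelian Sylow subgroups of $F(G)$, and choose
$x_i\in P_i\setminus Z(P_i)$. The centralizers of
$1,\ \langle x_1\rangle,\ P_1,\ P_1\langle x_2\rangle,\ P_1P_2,\dots$ form a chain
with $2n$ strict inclusions.

(2) The subgroup $F(G)=F(R)$ is the intersection of the preimages of $F(R/N)$,
where $N$ runs over the open normal subgroups of $R$. This family is downward
directed, and $F(G)$ is open by Theorem~\ref{t:main}. So $F(G)$ is a member of the
family, and Proposition~\ref{p:soluble} applies.

(3) Let $S$ be a simple factor of $H$ and $m=\lambda(S)$. By the Feit--Thompson and
Baer--Suzuki theorems, $S$ contains a dihedral group of order twice an odd prime.
If $m>8$, then $S$ is alternating of degree $m$, or classical with Weyl group
containing $\mathrm{Sym}_m$. In both cases $S$ involves $\mathrm{Sym}_{m-2}$, and
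hence a direct product of $\lfloor(m-2)/3\rfloor\geqslant m/8$ copies of
$\mathrm{Sym}_3$. So $H$ involves a direct product of at least $\lambda(H)/8$
dihedral groups of twice odd prime order. Lemmas~\ref{l:Khukhro} and~\ref{l:lift}
give $\lambda(H)\leqslant8k$.

The kernel of the action of $\overline G$ on the set of simple factors of $H$ has
index at most $(8k)!$. Since $C_{\overline G}(H)=1$, Proposition~\ref{p:field}
shows that $l=\Omega(|\overline G:H|)$ is $k$-bounded. The $c$-dimension of a
finite simple group $S$ is bounded in terms of $\lambda(S)$
\cite[Lemmas 1.5, 1.6]{But}, and $c$-dimension is additive on direct products. So
$\cdim(H)$ is $k$-bounded. Chains of subgroups of $\overline G/H$ have length at
most $l$, and therefore $\cdim(\overline G)\leqslant(l+1)^2(\cdim(H)+1)$ by
\cite[Proposition 1.1]{But}.
\end{proof}

\sect{Proofs of Theorems \ref{t:stable} and \ref{t:CZ}}

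A stable group has finite $c$-dimension. It also has no formula $\psi$ with the
order property: there are no infinite sequences of tuples $v_i,u_j$ such that
$\psi(v_i,u_j)$ holds exactly when $i\leqslant j$ (see \cite{Poizat}). For
$a,b\in G$ put
$$W(a,b)=\{[a,x][b,y]: x,y\in G\}.$$

\begin{lemma}\label{l:order}
Let $G$ be a compact stable group, and let $a_n\to1$ and $b_n\to1$ in $G$. Suppose
that, for each $n$, the set $W(a_n,b_n)$ contains almost all terms of a sequence
$u_1,u_2,\dots$. Then $u_m=1$ for some $m$.
\end{lemma}

\begin{proof}
By compactness, every neighbourhood of $1$ contains $W(a_n,b_n)$ for large $n$. If
all $u_m$ are nontrivial, then each of them lies in only finitely many of these
sets. So we can successively choose $n_1,m_1,n_2,m_2,\dots$ such that
$u_{m_j}\in W(a_{n_i},b_{n_i})$ exactly when $i\leqslant j$. This is the order
property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
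Take the open subgroup $LAP_1\cdots P_n$ given by Theorem~\ref{t:lc}, with $L$
compact semisimple. Suppose that $L\ne1$. Its Lie algebra, being semisimple, is
generated by two elements $\xi,\eta$. Put $a_j=\exp(\xi/j)$ and
$b_j=\exp(\eta/j)$. For large $j$ the orthogonal operators $\Ad a_j$ and $\Ad b_j$
have no common nonzero fixed vector. So the images of $1-\Ad a_j^{-1}$ and
$1-\Ad b_j^{-1}$ span the Lie algebra. This means that the map
$(x,y)\mapsto[a_j,x][b_j,y]$ from $L\times L$ to $L$ is a submersion at $(1,1)$.
Hence $W(a_j,b_j)$ contains a neighbourhood of $1$ in $L$. A sequence of nontrivial
elements of $L$ converging to $1$ now contradicts Lemma~\ref{l:order}. So $L=1$.

Let $P=P_i$ and $p=p_i$. For $a,b\in P$ put $a_j=a^{p^j}$ and $b_j=b^{p^j}$. Every
element of the derived subgroup of the pro-$p$ group generated by $a_j,b_j$ has the
form $[a_j,x][b_j,y]$, by \cite[Lemma 1.23]{DDMS} and compactness. So
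$[a_m,b_m]\in W(a_j,b_j)$ for $m\geqslant j$. By Lemma~\ref{l:order}, $a_m$ and
$b_m$ commute for some $m$, and hence for all large $m$.

Let $a^*$ be the first term of the sequence $a_j$ from which the ascending chain
$C_G(a_j)$ is constant. For large $m$ we have $b_m\in C_G(a_m)=C_G(a^*)$, and
therefore $a^*\in C_G(b_m)=C_G(b^*)$. Thus the elements $a^*$, $a\in P$, generate a
closed abelian normal subgroup $B$ of $P$ with $P/B$ periodic. Replacing $B$ by
$B^{[p^t]}$ for large $t$, we may assume that $K=C_P(B)$ equals $C_P(B^{[p^j]})$
for all $j$. By Lemma~\ref{l:Zelmanov}, $P/B$ is locally finite.

If $g\in P$ acts trivially on $V=B\otimes\mathbb Q$, then $[B,g]$ is a compact
periodic abelian group. By Baire's theorem it has finite exponent, so $g\in K$.
Hence $P/K$ acts faithfully on $V$.

Let $E\leqslant P/K$ be elementary abelian of order $p^r$. Among the characters of
$E$ occurring in $V\otimes\mathbb C$ there is a basis $\chi_1,\dots,\chi_r$ of the
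character group. Put $E_0=E$ and $E_j=E_{j-1}\cap\ker\chi_j$. The spaces
$C_V(E_j)=C_B(E_j)\otimes\mathbb Q$ strictly ascend, so $r\leqslant\cdim(G)$. By
Lemma~\ref{l:elementary}, $P/K$ is finite.

Since $B\leqslant Z(K)$, Lemma~\ref{l:Bryant} gives an abstract nilpotent subgroup
of finite index in $K$. Its closure $K_i$ is nilpotent and open in $P_i$. The group
$K_i/Z(K_i)$ is compact, nilpotent and periodic, so it has finite exponent. Thus
$N=AK_1\cdots K_n$ is as required. If $G$ is topologically finitely generated, then
so is $N/Z(N)$, which is therefore finite.
\end{proof}

We use the following facts about groups of finite Morley rank \cite{BN,Poizat}.
They are stable and satisfy the minimal condition on definable subgroups. Every
nilpotent subgroup lies in a definable nilpotent one. The subgroup generated by a
family of definable connected subgroups is a product of finitely many of them
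(Zilber's indecomposability theorem). In the next proof, subgroups of $G$ are not
assumed to be closed.

\begin{proof}[Proof of Theorem \ref{t:CZ}]
By Theorem~\ref{t:lc}(2), $G$ is a connected Lie group or has an open pro-$p$
subgroup.

In the first case $G$ is the identity component of the automorphism group of a
simple real Lie algebra, so it is semialgebraic. By the main theorem of \cite{PPS},
an infinite simple semialgebraic group is, as a pure group, bi-interpretable with a
real closed field or with an algebraically closed field of characteristic zero.
Stability excludes the former. A group interpretable in an algebraically closed
field is isomorphic to an algebraic group over that field \cite[Chapter 4]{Poizat}.
Here the field has cardinality $|G|=2^{\aleph_0}$, so it is isomorphic to
$\mathbb C$.

Suppose now that $G$ has an open pro-$p$ subgroup $U$. We derive a contradiction.
The group $U$ is infinite, and it has countable index by $\sigma$-compactness. The
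smallest definable open subgroup of $G$ is normal and nontrivial, so it is $G$. An
open nilpotent subgroup would lie in a definable open nilpotent one. Hence
\begin{equation}\label{e:nonil}
G\text{ has no open nilpotent subgroup.}
\end{equation}
By Lemmas~\ref{l:Zelmanov} and~\ref{l:Bryant}, it follows that $U$ contains an
element of infinite order.

For any $y\in G$, the abelian group $A=Z(C_G(y))$ is closed and definable. By the
minimal condition on definable subgroups, $D=A^{[n]}$ is divisible for some
$n\geqslant1$. Thus
\begin{equation}\label{e:div}
\text{every element of $G$ has a positive power in a divisible abelian subgroup.}
\end{equation}
Take $y$ of infinite order. Then $D$ is infinite and definable, and it has no
proper subgroups of finite index. By Zilber's theorem and simplicity,
$G=D^{g_1}\cdots D^{g_m}$ for some $g_1,\dots,g_m\in G$.

The pro-$p$ group $D_0=(A\cap U)^{[n]}$ has countable index in $D$. So
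$D_0^{[p]}$ has countable index in $D^{[p]}=D$. The compact group $D_0/D_0^{[p]}$
is then countable, hence finite, and $D_0$ is topologically finitely generated.
Consequently, every conjugate $D^h$ has a subgroup of countable index, namely
$D_0^h\cap U$, which is a product of finitely many procyclic subgroups of $U$.

Using $gD^h=D^{hg^{-1}}g$ and induction on $i$, we see that
$D^{g_1}\cdots D^{g_i}$ is a countable union of sets $Yg$, where $g\in G$ and $Y$
is a product of finitely many procyclic subgroups of $U$. These sets are compact.
Taking $i=m$ and applying Baire's theorem, we find such a $Y$ with nonempty
interior. Then $U=Yt_1\cup\dots\cup Yt_s$ for some $t_j\in U$, so
$U=Y\overline{\langle t_1\rangle}\cdots\overline{\langle t_s\rangle}$.

A pro-$p$ group which is a product of finitely many procyclic subgroups has finite
rank \cite[Theorem 3.17]{DDMS}. A topological group with an open pro-$p$ subgroup
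of finite rank is $p$-adic analytic \cite[Chapter 8]{DDMS}. So $G$ has a continuous
adjoint representation $\Ad:G\to GL_r(\mathbb Q_p)$. If it were trivial, $G$ would
have an open abelian subgroup, contrary to \eqref{e:nonil}. Since $G$ is simple,
$\Ad$ is injective.

The field $\mathbb Q_p$ has only finitely many extensions of degree at most $r$. So
the eigenvalues of all matrices in $GL_r(\mathbb Q_p)$ lie in one finite extension
$K$. The group $K^\times$ is residually finite, so $1$ is its only element having
roots of all degrees in $K$. By \eqref{e:div}, the eigenvalues of every $\Ad y$ are
therefore roots of unity, of which $K$ contains finitely many. The characteristic
polynomial of $\Ad y$ is thus a continuous function of $y$ with finitely many
values. Hence $\Ad y$ is unipotent for all $y$ in some open subgroup. This subgroup
is nilpotent by Kolchin's theorem, which contradicts \eqref{e:nonil}.
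\end{proof}

\end{document}
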